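\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Optimal Verification of Draft Trees When Off-Tree Probabilities Are
Unobserved}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In speculative decoding, a language model scores a random tree of draft
continuations in one call, and a verifier accepts part of a branch without
changing the distribution of the text. The verifier that accepts the most
tokens may need probabilities off the tree, which the call does not supply. We
determine what fraction of its expected accepted length can be guaranteed
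without them. For $K$ independent draft paths the answer is exactly
$1-(1-1/K)^{K}$. For trees with independently sampled siblings that branch
$b_{1},\ldots,b_{d}$ ways and then continue as paths, it is exactly the
survival probability of a critical branching process. A single verifier, which
runs in linear time and has no tuning parameters, attains all of these
constants. Our main theorem applies also to dependent siblings. For sampling
without replacement it gives the best possible guarantee up to a factor of
four.
\end{abstract}

\newpage

\section{Introduction}

\subsection{Motivation and outline}

Suppose that text is to be sampled from an expensive autoregressive model $p$,
the target, with the help of a cheap model $q$. Speculative decoding
(Leviathan et al 2023, Chen et al 2023) does this in rounds. The cheap model
proposes continuations, which form a tree $T$. One call to the target returns
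its next-token distribution at every node of $T$. A verifier then accepts a
string $Z$ from the tree and appends one more token. It must be
\emph{lossless}: if the output is continued by sampling from $p$, then the whole
text has law $p$. A round yields $|Z|+1$ tokens, and so the objective is to
maximize $\E|Z|$.

If $T$ is a single path, then block verification is optimal (Sun et al 2025).
If there are several paths, then the maximum over lossless verifiers, denoted
$\OPT$, is the value of a linear program (Thomas, Hidary and Pal 2026). That
program involves the target's probabilities at every string of the given
length, and computing them would defeat the purpose of drafting. A usable
verifier must be \emph{local}, meaning that it consults the target only on $T$.
Thomas, Hidary and Pal turn therefore to a greedy heuristic. Weng, Hu and Yairi
(2026) optimize one node at a time, note that this falls short of the global
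optimum, and leave open the construction of a better verifier at an affordable
cost. The question that we address is how close to $\OPT$ a local verifier can
come.

We answer it exactly, in the worst case over models and draft lengths. Let
\begin{equation}
F_{b}(s)=1-\left(1-s/b\right)_{+}^{b},\qquad
\rho(b_{1},\ldots,b_{d})=F_{b_{1}}\circ\cdots\circ F_{b_{d}}(1),
\label{rho}
\end{equation}
where $u_{+}=\max\{u,0\}$. Suppose that every node at depth $j-1$ has $b_{j}$
children drawn independently from $q$, and that there is no branching after
depth $d$. We construct a local lossless verifier with
\[
\E|Z|\geq\rho(b_{1},\ldots,b_{d})\,\OPT
\]
for all $p$ and $q$ (Theorem \ref{thm-main}), and we prove that no local
lossless verifier guarantees a larger constant, whatever its running time
(Theorem \ref{thm-limit}). For $K$ independent paths the constant is
\[
\gamma_{K}=1-(1-1/K)^{K}>1-1/e.
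\]
By comparison, token-by-token verification, traversal verification and greedy
multi-path block verification can all be held to an $O(1/K)$ fraction of $\OPT$
(Example 1).

The verifier works from the leaves to the root. Each subtree reports a proposed
output and a uniformly distributed number, its clock. The clock is independent
of the eventual text, but given the text, a smaller clock means that more of it
has been accepted. A parent can therefore favor children with small clocks
without biasing what lies below them. What remains at each node is to choose
from a random menu of (token, clock) pairs so that the choice has a prescribed
distribution. This is possible precisely when that distribution is in the core
of a convex capacity (see the appendix), and the required inequalities follow
from Jensen's inequality. For independent, identically distributed siblings the
choice is explicit: run ordinary speculative sampling with the child's clock as
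the uniform variable, and keep the smallest rescaled clock (Proposition
\ref{prop-race}).

The argument asks little of the way in which siblings are drawn. It covers
sampling without replacement, mixtures of deterministic and sampled children,
and branching numbers that depend on the prefix. Section \ref{section-conclude}
describes two further consequences and the limits of the results.

\subsection{Related literature}

For drafts of a single token, all relevant probabilities are observed and the
problem is one of optimal transport. Sun et al (2023) give this formulation and
a $(1-1/e)$-approximation. Khisti et al (2025) and Hu et al (2025) study the
exact optimum. Applying such rules one token at a time, as in Sun et al (2023)
and Miao et al (2024), does not preserve the guarantee. Note also that in the
one-token problem a factor $1-1/e$ is conceded only to save computation. Here
it is forced by lack of information.

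The benchmark $\OPT$ for independent paths is due to Thomas, Hidary and Pal
(2026), who call local verifiers ``information-restricted.'' Lemma
\ref{lem-upper} below retains a subset of their constraints. They point out
that off-tree information can help when $K>1$. We determine by how much.
Traversal verification (Weng et al 2025) and UniVer (Weng, Hu and Yairi 2026)
extend block verification to trees. The first is optimal on a single path. The
second is optimal at each node given the weight that the node receives from its
parent. Examples 1 and 2 show that neither property implies a constant fraction
of the performance obtained here.

The closest formula to ours is in Lin et al (2026). For $K$ independent paths
they report the expected accepted length
\[
\sum_{a}p(a)\left[1-\left(1-\min\{q(a)/p(a),1\}\right)^{K}\right],
\]
which is optimal among couplings under which the drafts are independent given
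the text. Our formula (\ref{paths}) has the same form, with the likelihood
ratio replaced by its running minimum. The difference reflects a different
problem. Their procedure must modify the target distribution in later rounds,
so that a round is not lossless by itself, and its accepted length does not
account for the effect on those rounds. They treat neither general trees nor
the value of off-tree information. For independent paths our impossibility
result applies to procedures of their kind as well (section
\ref{section-limit}).

Several ingredients are borrowed. The criterion for selecting from a random set
is due to Strassen (1965) and Artstein (1983). We use the finite form in
Epstein and Patel (2024). Races between random clocks are a standard device in
channel simulation (Li and El Gamal 2018), and Kobus and G\"{u}nd\"{u}z (2025)
apply them to speculative decoding. Their clocks are shared with the drafter,
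while ours are computed from the subtrees after drafting. The constant
$\gamma_{K}$ is familiar from fair contention resolution (Feige and
Vondr\'{a}k 2010), and recursions like (\ref{rho}) from percolation on trees
(Lyons 1992).

\section{Local verification\label{section-main}}

\subsection{Preliminaries}

Fix a finite vocabulary $V$ and a maximal draft length $L$. A string $a$ has
length $|a|$, $j$th token $a_{j}$, and prefixes $a^{j}=a_{1}\cdots a_{j}$, with
$a^{0}=\varnothing$. Write $c\succeq a$ if $a$ is a prefix of $c$. A
\emph{target} $p$ specifies a probability distribution $p_{a}$ on $V$, called a
row, for each $a$ with $|a|\leq L$. For $c\succeq a$ with $|c|\leq L+1$, let
\[
p(c\mid a)=\prod_{j=|a|+1}^{|c|}p_{c^{j-1}}(c_{j}),\qquad
p(c)=p(c\mid\varnothing).
\]

A \emph{drafter} specifies, for each $a$, an integer $b_{a}\geq0$ and a
distribution $G_{a}$ on $V^{b_{a}}$, with $b_{a}=0$ if $|a|=L$. The draft tree
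$T$ has a root carrying the string $\varnothing$. A node carrying $a$ draws a
list $(X_{1},\ldots,X_{b_{a}})$ from $G_{a}$, using fresh randomness, and has
children carrying the strings $aX_{i}$. Two nodes may carry the same string, in
which case their subtrees are grown independently. Write $a\in T$ if some node
carries $a$. Let
\[
\pi_{a}(x)=\sum_{i=1}^{b_{a}}G_{a}(X_{i}=x),\qquad
n(c)=\prod_{j=1}^{|c|}\pi_{c^{j-1}}(c_{j}).
\]
Thus $n(c)$ is the expected number of nodes carrying $c$. Say that siblings are
\emph{i.i.d.} if each $G_{a}$ is the $b_{a}$-fold product of a draft row
$q_{a}$. The case of $K$ \emph{independent paths} has in addition
$b_{\varnothing}=K$ and $b_{a}=1$ for $0<|a|<L$.

A \emph{verifier} for a given drafter is a randomized rule that maps a target
and a tree to a pair $(Z,y)$, with $Z\in T$ and $y\in V$. Its \emph{completion}
is the string $Y$ of length $L+1$ obtained by continuing $Zy$ with fresh draws
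from $p$. The verifier is \emph{lossless} if $Y$ has law $p$ for every target
$p$. It is \emph{local} if the distribution of $(Z,y)$ given the tree depends on
$p$ only through the rows $\{p_{a}:a\in T\}$. Let
\[
A(c)=\PP(Z\succeq c),\quad\text{so that}\quad
\E|Z|=\sum_{c\neq\varnothing}A(c).
\]
Finally, $\OPT(p)$ is the supremum of $\E|Z|$ over all lossless verifiers, local
or not.

\begin{lem}
\label{lem-upper}For every lossless verifier, $A(c)=0$ if $p(c)=0$, and
otherwise
\begin{equation}
A(c)\leq p(c)\min_{0\leq j\leq|c|}\frac{n(c^{j})}{p(c^{j})}.\label{upper}
\end{equation}
\end{lem}

\noindent\textbf{Proof:} The event $\{Y\succeq a\}$ is the disjoint union of
$\{Z\succeq a\}$ and $\{Y\succeq a,\ |Z|<|a|\}$. In particular, $A(a)\leq p(a)$.
On the second event the token following $a$ is a fresh draw from $p_{a}$.
Therefore,
\[
p(a)p_{a}(x)=\PP(Z\succeq a,\ Y\succeq ax)+\left(p(a)-A(a)\right)p_{a}(x).
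\]
It follows that $A(ax)\leq\PP(Z\succeq a,\ Y\succeq ax)=A(a)p_{a}(x)$. Iteration
gives $A(c)\leq A(c^{j})\,p(c\mid c^{j})$, and
$A(c^{j})\leq\PP(c^{j}\in T)\leq n(c^{j})$.\hfill$\blacksquare$

\subsection{Hitting functions}

The bound (\ref{upper}) depends only on expected numbers of nodes. To approach
it one needs to know that siblings do not merely duplicate one another. Say
that $f_{a}:[0,\infty)\rightarrow[0,1]$ is a \emph{hitting function} for $G_{a}$
if it is continuous, nondecreasing and concave, $f_{a}(0)=0$, and
\begin{equation}
1-\E\prod_{i=1}^{b_{a}}\left(1-z(X_{i})\right)\geq
f_{a}\Big(\sum_{x}\pi_{a}(x)z(x)\Big)\quad\text{for all }z:V\rightarrow[0,1].
\label{hit}
\end{equation}
To interpret (\ref{hit}), mark each child independently with probability
$z(X_{i})$. The probability of at least one mark is then bounded below in terms
of the expected number of marks. If $b_{a}=0$, take $f_{a}=0$. The usual
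drafters have the following hitting functions.

\bigskip

\noindent\textbf{Independent siblings}: If $X_{1},\ldots,X_{b}$ are independent,
then $F_{b}$ from (\ref{rho}) is a hitting function. Indeed, with
$s=\sum_{i}\E z(X_{i})$, the inequality between geometric and arithmetic means
gives $\prod_{i}(1-\E z(X_{i}))\leq(1-s/b)^{b}$. For an only child,
$F_{1}(s)=\min\{s,1\}$.

The $X_{i}$ need not be identically distributed. In the greedy drafter of Hu et
al (2025), for example, the first $b-1$ children are the likeliest tokens under
$q_{a}$ and the last is sampled from the remaining tokens. There a string
determines its position in the tree, so that any fixed tree shape is admitted.

\bigskip

\noindent\textbf{Sampling without replacement}: Let $X_{1},\ldots,X_{b}$ be drawn
successively from $q_{a}$, each conditioned to differ from its predecessors
(Chen et al 2024). Then $s/(1+s)$ is a hitting function.

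To see this, give the tokens independent exponential arrival times with rates
$q_{a}(x)$. The list consists of the first $b$ arrivals. Given that the first
$i$ draws form the set $H$, the remaining draws are distributed as the first
$b-i$ arrivals in $V\setminus H$ under a fresh set of times. Each of those is
among the first $b$ arrivals in $V$ under the fresh times. Hence the conditional
probability that $x$ is drawn later is at most $\pi_{a}(x)$. Now let
$s=\sum_{x}\pi_{a}(x)z(x)$ be the expected number of marks. Given the history up
to the first mark, the expected number of later marks is at most $s$. Thus
$s\leq\PP(\text{some mark})(1+s)$, which is (\ref{hit}).

\subsection{A guarantee\label{section-thm}}

We can now state the main result. It gives the probability of accepting each
string in closed form.

\begin{thm}
\label{thm-main}Fix a drafter with hitting functions $\{f_{a}\}$. There is a
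local lossless verifier with the following property. For any target $p$ and any
string $c$ of length $\ell\leq L$ with $p(c)>0$, write
\[
f_{j}=f_{c^{j-1}},\qquad r_{j}=\frac{\pi_{c^{j-1}}(c_{j})}{p_{c^{j-1}}(c_{j})},
\qquad j=1,\ldots,\ell.
\]
Then
\begin{equation}
A(c)=p(c)\,f_{1}\big(r_{1}f_{2}\big(r_{2}\cdots f_{\ell}(r_{\ell})\cdots
\big)\big).\label{formula}
\end{equation}
Moreover, if $A'$ denotes the acceptance probabilities of any lossless verifier,
local or not, then
\begin{equation}
A(c)\geq\left(f_{1}\circ\cdots\circ f_{\ell}\right)(1)\;A'(c).\label{ratio}
\end{equation}
\end{thm}

\medskip

The factor in (\ref{ratio}) does not depend on the target. Since the comparison
holds string by string, it can be summed over one depth to compare
$\PP(|Z|\geq\ell)$, or over all depths to compare $\E|Z|$.

\medskip

\noindent\textbf{Proof:} For a string $c$ of length $\ell$, define
\[
R_{\ell}(c)=1,\qquad R_{j-1}(c)=f_{j}\left(r_{j}R_{j}(c)\right).
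\]
Thus $R_{j}(c)\in[0,1]$ is defined whenever $p(c\mid c^{j})>0$, and
(\ref{formula}) asserts that $A(c)=p(c)R_{0}(c)$.

By backward induction on $k=|a|$, we construct a rule for nodes carrying $a$. It
uses only the node's subtree, the target rows in that subtree, and fresh
randomness. It returns a clock $t\in[0,1]$, a string $Z$ in the subtree, and a
token $y$. With $Y$ denoting the completion of $Zy$, we require:

\begin{enumerate}
\item[(i)] $t$ is uniform, $Y$ has law $p(\cdot\mid a)$, and they are
independent;

\item[(ii)] almost surely, for every $\ell\in\{k,\ldots,L\}$, $|Z|\geq\ell$ if
and only if $t\leq R_{k}(Y^{\ell})$.
\end{enumerate}

\noindent At the root, (i) gives losslessness, and (i) and (ii) together give
(\ref{formula}). Note that (ii) is trivial for $\ell=k$.

If $b_{a}=0$, return $Z=a$, a draw $y$ from $p_{a}$, and an independent uniform
$t$. Both conditions hold, because $R_{k}(Y^{\ell})=0$ for $\ell>k$.

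Let $b_{a}\geq1$, and let the children return $(t_{i},Z_{i},y_{i})$, with
independently drawn completions $Y_{i}$. By induction, given the list $(X_{i})$,
the variables $t_{1},Y_{1},t_{2},Y_{2},\ldots$ are independent, each $t_{i}$ is
uniform, and $Y_{i}$ has law $p(\cdot\mid aX_{i})$.

\smallskip

\emph{Step 1: selecting a child.} Below, $x$ and $y$ range over the support of
$p_{a}$. Let
\[
g_{x}(u)=f_{a}\left(u\,\pi_{a}(x)/p_{a}(x)\right),\qquad0\leq u\leq1.
\]
Define a probability measure $\lambda$ on $(V\times[0,1])\cup\{\ast\}$, where
$\ast$ is an isolated point, by
\[
\lambda\left(\{x\}\times[0,u]\right)=p_{a}(x)g_{x}(u),\qquad
\lambda(\ast)=\sum_{x}p_{a}(x)\left(1-g_{x}(1)\right).
\]
Consider the random menu consisting of $\ast$ and the pairs $(X_{i},t_{i})$. Let
$B\subset V\times[0,1]$ be a Borel set, and let $z(x)$ be the Lebesgue measure of
its section at $x$. Set $z=0$ off the support of $p_{a}$. Then
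\begin{equation}
\lambda(B)\leq\sum_{x}p_{a}(x)g_{x}(z(x))
\leq f_{a}\Big(\sum_{x}\pi_{a}(x)z(x)\Big)
\leq\PP(\text{the menu meets }B).\label{core}
\end{equation}
The first inequality holds because $g_{x}$, being continuous and concave, is the
integral of a nonincreasing density. The second is Jensen's inequality. The
third follows from (\ref{hit}) and the independence of the clocks. A set
containing $\ast$ meets the menu surely. By Lemma \ref{lem-select}, therefore,
there is a randomized rule that looks only at the pairs $(X_{i},t_{i})$ and
selects from the menu an element with law $\lambda$. Fix one such rule for each
possible row $p_{a}$.

If child $i$ is selected, return $(g_{X_{i}}(t_{i}),Z_{i},y_{i})$. If $\ast$ is
selected, return $(t,a,y)$, where $(y,t)$ is drawn with density
$p_{a}(y)/\lambda(\ast)$ on $\{(y,t):g_{y}(1)<t\leq1\}$. This step uses no target
row other than $p_{a}$.

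\smallskip

\emph{Step 2: condition (i).} The continuous nondecreasing map $g_{x}$ carries
the measure $dg_{x}$ to Lebesgue measure on $[0,g_{x}(1)]$. Thus selection of a
child contributes to the law of $(Y_{k+1},t)$ the density $p_{a}(x)$ on
$\{t\leq g_{x}(1)\}$, where $Y_{k+1}$ here denotes the token following $a$ in
$Y$. Selection of $\ast$ contributes the same density on $\{t>g_{x}(1)\}$. Hence
that token has law $p_{a}$, $t$ is uniform, and the two are independent.

Now condition on the list, all the clocks, and the randomness used in Step 1.
These determine $t$ and the token $x$ that follows $a$. If a child was selected,
its completion may serve as $Y$, and it still has law $p(\cdot\mid ax)$. If
$\ast$ was selected, $Y$ has that law by the definition of a completion. This
proves (i).

\smallskip

\emph{Step 3: condition (ii).} Let $\ell>k$ and $R'=R_{k+1}(Y^{\ell})$, so that
$R_{k}(Y^{\ell})=g_{x}(R')$. If $\ast$ was selected, then $|Z|<\ell$ and
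$t>g_{x}(1)\geq g_{x}(R')$. If child $i$ was selected, then by induction
$|Z|\geq\ell$ if and only if $t_{i}\leq R'$. That inequality implies
$t\leq g_{x}(R')$, and its negation implies $t\geq g_{x}(R')$. Equality has
probability zero by (i). This proves (ii), and hence (\ref{formula}).

\smallskip

\emph{Step 4: the comparison.} Fix $c$ and let
\[
m_{\ell}=s_{\ell}=1,\qquad m_{j-1}=\min\{1,r_{j}m_{j}\},\qquad
s_{j-1}=f_{j}(s_{j}).
\]
Then $m_{0}=\min_{0\leq j\leq\ell}r_{1}\cdots r_{j}$, so that
$A'(c)\leq p(c)m_{0}$ by Lemma \ref{lem-upper}. We claim that
$R_{j}(c)\geq m_{j}s_{j}$ for all $j$. This is true for $j=\ell$. If it is true
for $j$, then
\[
R_{j-1}(c)\geq f_{j}(r_{j}m_{j}s_{j})\geq f_{j}(m_{j-1}s_{j})
\geq m_{j-1}f_{j}(s_{j}),
\]
where the last inequality uses concavity, $f_{j}(0)=0$ and $m_{j-1}\leq1$.
Therefore $A(c)\geq p(c)m_{0}s_{0}\geq s_{0}A'(c)$.\hfill$\blacksquare$

\medskip

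\noindent\textbf{Remark:} Nodes with one child cost nothing in (\ref{ratio}),
because $F_{1}$ is the identity on $[0,1]$. Further,
$F_{b}(s)\geq1-e^{-s}\geq s/(1+s)$, and the $h$-fold iterate of $s/(1+s)$ takes
$1$ to $1/(1+h)$. Thus, for independent siblings and for sampling without
replacement, if no path passes through more than $h$ nodes with two or more
children, then
\begin{equation}
\E|Z|\geq\frac{\OPT(p)}{1+h}.\label{harmonic}
\end{equation}

\medskip

Step 1 shows only that a selection rule exists. For i.i.d.\ siblings it can be
replaced by the following explicit rule.

\bigskip

\noindent\textbf{Race verification}: A leaf carrying $a$ returns $(t,a,y)$, with
$t$ uniform and $y$ drawn independently from $p_{a}$. A node carrying $a$ with
$b$ children, which have returned $(t_{i},Z_{i},y_{i})$, forms one entry for each
child.

\begin{itemize}
\item If $t_{i}q_{a}(X_{i})<p_{a}(X_{i})$, the entry is $(w_{i},Z_{i},y_{i})$,
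where $w_{i}=t_{i}q_{a}(X_{i})/p_{a}(X_{i})$.

\item Otherwise the entry is $(w_{i},a,y)$, where $y$ is drawn with probability
proportional to $(p_{a}(y)-q_{a}(y))_{+}$ and $w_{i}$ is uniform on
$(q_{a}(y)/p_{a}(y),1)$.
\end{itemize}

\noindent The node takes the entry $(w,Z,y)$ with the smallest $w$ and returns
$(1-(1-w)^{b},Z,y)$. The output is the pair $(Z,y)$ returned by the root.

\begin{prop}
\label{prop-race}For i.i.d.\ siblings, race verification is local and lossless,
and it satisfies (\ref{formula}) and (\ref{ratio}) with $f_{a}=F_{b_{a}}$
whenever $b_{a}\geq1$. It uses $O(|V|)$ arithmetic operations per node.
\end{prop}

\noindent\textbf{Proof:} Locality and the cost are immediate. We check (i) and
(ii). Call the token that follows $a$ in an entry's output the token of that
entry. The first case contributes to the law of (token, $w_{i}$) the density
$p_{a}(x)$ on $\{w<\min\{1,q_{a}(x)/p_{a}(x)\}\}$. The second case has
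probability $\sum_{x}(p_{a}(x)-q_{a}(x))_{+}$, and so it contributes the density
$p_{a}(x)$ on $\{q_{a}(x)/p_{a}(x)<w<1\}$. The $b$ pairs are thus independent,
and each consists of a draw from $p_{a}$ and an independent uniform variable.
Hence the winning token $x$ has law $p_{a}$ and is independent of
$t=1-(1-w)^{b}$, which is uniform. The second paragraph of Step 2 now gives (i).

Let $\ell>k$ and define $R'$ as in Step 3. In both cases, almost surely,
$|Z|\geq\ell$ if and only if $w\leq R'q_{a}(x)/p_{a}(x)$. Since
$\pi_{a}=bq_{a}$, this is equivalent to
$t\leq F_{b}(R'\pi_{a}(x)/p_{a}(x))=R_{k}(Y^{\ell})$, which is (ii). Step 4 is
unchanged.\hfill$\blacksquare$

\medskip

For $K$ independent paths, (\ref{formula}) becomes
\begin{equation}
A(c)=p(c)\left[1-\left(1-m(c)\right)^{K}\right],\qquad
m(c)=\min_{0\leq j\leq|c|}\frac{q(c^{j})}{p(c^{j})}.\label{paths}
\end{equation}
If $K=1$, this meets the bound (\ref{upper}), as does block verification. If
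$p=q$, a full path is always accepted.

\medskip

The next two examples compare the theorem with existing verifiers.

\medskip

\noindent\textbf{Example 1 (early commitment)}: Take $K$ independent paths of
length $L=K+1$. The first token is uniform on $K^{3}$ values under both $p$ and
$q$. The second is uniform on $\{1,\ldots,K\}$ under $q$ and equals $1$ under $p$.
All later tokens equal $1$ under both. By (\ref{paths}), race verification has
\[
\E|Z|=1+\gamma_{K}K.
\]

Suppose instead that a verifier settles on one first token without looking below
the first level, and accepts only strings that begin with it. The drafted first
tokens are distinct except with probability at most $1/K$. When they are
distinct, the chosen one is followed by $1$ with probability at most $1/K$. Thus
$\PP(|Z|\geq2)\leq2/K$, and $\E|Z|\leq3$.

Every token-by-token verifier is of this kind, even one that solves each
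transport problem exactly. So is the lexicographic rule of Thomas, Hidary and
Pal (2026), whose definition requires a strict order on first tokens. On this
instance so is traversal verification, which gives the first child weight one
and never abandons it.

\medskip

\noindent\textbf{Example 2 (repeated branching)}: Let $V=\{1,2\}$ and $L>2h$. At
even depths less than $2h$, each node has one child for each token and the target
row is uniform. At odd depths less than $2h$, each node has one uniformly drawn
child and the target requires the token $1$. From depth $2h$ on, the drafter and
the target both produce only the token $1$. This is a greedy drafter, the setting
of UniVer. The ratios $r_{j}$, $j\leq2h$, alternate between $2$ and $1/2$. By
(\ref{formula}), a full path is accepted with probability
$F_{2}\circ\cdots\circ F_{2}(1)\geq1/(1+h)$, where $F_{2}$ appears $h$ times.

UniVer gives the two children of an even-depth node of weight one the weights
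$1/2$ and $1$. It therefore gives weight one to each grandchild that ends in the
token $1$. Such a node is never abandoned once entered, whatever lies below it.
Each pair of levels is then passed with conditional probability at most $3/4$, so
that $\E|Z|\leq2h+(3/4)^{h}L$. For large $L$ the gap is exponential in $h$.

\section{The cost of unobserved probabilities\label{section-limit}}

We show next that the loss in Theorem \ref{thm-main} cannot be avoided. Say that
a drafter has \emph{shape} $\mathbf{b}=(b_{1},\ldots,b_{d})$, where each
$b_{j}\geq1$, if $b_{a}=b_{j}$ for $|a|=j-1<d$, and $b_{a}=1$ for $d\leq|a|<L$.
Independent paths have shape $(K)$. The number $\rho(\mathbf{b})$ in (\ref{rho})
is the probability that a branching process survives for $d$ generations when
the offspring distribution in generation $j$ is binomial with parameters $b_{j}$
and $1/b_{j}$.

\begin{thm}
\label{thm-limit}Fix a shape $\mathbf{b}$ and $\epsilon>0$. There is a vocabulary
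such that, for all sufficiently large $L$, some drafter of shape $\mathbf{b}$
with i.i.d.\ siblings has the following property: for every local lossless
verifier there is a target $p$ with $\OPT(p)>0$ and
\[
\E|Z|\leq\left(\rho(\mathbf{b})+\epsilon\right)\OPT(p).
\]
The same is true for sampling without replacement.
\end{thm}

\medskip

The idea is to hide one valuable string $c$ among many others. The verifier
recognizes $c$ when it is drafted, and would like to give it priority. To remain
lossless it would then have to produce $c$ less often when $c$ is not drafted.
But in that event it does not know which string is the valuable one.

\medskip

\noindent\textbf{Proof:} Let $M>\max_{j}b_{j}$ be a common multiple of the
$b_{j}$, and let $V=\{0,1,\ldots,M\}$. The draft row is uniform on
$\{1,\ldots,M\}$ at depths less than $d$, and is concentrated on the token $1$
thereafter. Let
\[
\Lambda=\prod_{j=1}^{d}\{1,\ldots,M/b_{j}\},\qquad N=|\Lambda|,\qquad
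\rho_{M}=\PP(T\text{ contains a string in }\Lambda).
\]
For i.i.d.\ siblings, the nodes carrying prefixes of strings in $\Lambda$ form
the branching process just described, and so $\rho_{M}=\rho(\mathbf{b})$. The tree
sampled without replacement can be coupled to agree with the i.i.d.\ tree unless
some list repeats a token, which has probability $O(1/M)$. In both cases,
$\rho_{M}\rightarrow\rho(\mathbf{b})$ as $M\rightarrow\infty$.

Define a target $p^{(0)}$ as follows. Its rows are uniform on
$\{1,\ldots,M/b_{j}\}$ at depth $j-1<d$, concentrated on $0$ at depth $d$, and
concentrated on $1$ at greater depths. For $c\in\Lambda$, let $p^{(c)}$ agree with
$p^{(0)}$ except that the row at $c$ is concentrated on $1$. Under each of these
targets the first $d$ tokens are uniform on $\Lambda$.

\smallskip

\emph{Step 1: local verifiers.} Fix a local lossless verifier, and let $\PP_{0}$
and $\PP_{c}$ refer to the targets $p^{(0)}$ and $p^{(c)}$. If $c\notin T$, the
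verifier sees the same rows under both. Completing its output up to length $d$
also uses the same rows. Therefore,
\[
\PP_{c}(Y^{d}=c,\ c\notin T)=\PP_{0}(Y^{d}=c,\ c\notin T).
\]
By losslessness, $\PP_{c}(Y^{d}=c)=\PP_{0}(Y^{d}=c)=1/N$. Subtract to obtain
\[
\PP_{c}(Z\succeq c)\leq\PP_{c}(Y^{d}=c,\ c\in T)=\PP_{0}(Y^{d}=c,\ c\in T).
\]
As $c$ varies, the events on the right are disjoint, and each implies that $T$
contains a string in $\Lambda$. Their probabilities sum to at most $\rho_{M}$.
Hence we can fix $c$ such that $\PP_{c}(Z\succeq c)\leq\rho_{M}/N$. Write
$p=p^{(c)}$.

Any string in $T$ that is longer than $d$ has the token $1$ in position $d+1$. It
has positive probability under $p$ only if it begins with $c$. Consequently,
\begin{equation}
\PP_{c}(|Z|>d)\leq\rho_{M}/N\quad\text{and}\quad
\E|Z|\leq d+L\rho_{M}/N.\label{local}
\end{equation}

\smallskip

\emph{Step 2: a verifier that knows $c$.} Let
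$\kappa=\prod_{j=1}^{d}(1-b_{j}/M)$. With or without replacement, a node at depth
$j-1$ has a child with the token $c_{j}$ with probability at least
\[
1-(1-1/M)^{b_{j}}\geq(b_{j}/M)(1-b_{j}/M).
\]
Thus $\PP(c^{j}\in T)\geq\kappa\,p(c^{j})$ for $1\leq j\leq d$. By the quantile
coupling with the length of the longest prefix of $c$ in $T$, there is a
randomized function $J\in\{0,\ldots,d\}$ of the tree such that $c^{J}\in T$ and
\[
\PP(J\geq j)=\kappa\,p(c^{j}),\qquad1\leq j\leq d.
\]
Choose the output as follows.

\begin{itemize}
\item If $J=d$, let $Z$ be $c$ followed by $L-d$ ones, and let $y=1$.

\item If $J=j$ with $0<j<d$, let $Z=c^{j}$, and draw $y$ from $p_{c^{j}}$
conditioned on $y\neq c_{j+1}$.

\item If $J=0$, let $Z=\varnothing$, and draw $y$ with probability proportional
to $p_{\varnothing}(y)\left(1-\kappa\mathbf{1}_{y=c_{1}}\right)$.
\end{itemize}

\noindent For $j\geq1$, the event $\{J=j\}$ contributes to the law of $Y$ the
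measure $\kappa p$, restricted to those texts whose longest common prefix with
$c$ has length $j$. Together these events contribute $\kappa p$ on the texts that
begin with $c_{1}$. The event $\{J=0\}$ contributes $(1-\kappa)p$ on those texts
and $p$ on all others. Thus $Y$ has law $p$. (For any other target, let the
verifier return $Z=\varnothing$ and a draw from the first row.) It follows that
$\OPT(p)\geq\kappa L/N$.

Combine this with (\ref{local}) to conclude that the local verifier has
\[
\frac{\E|Z|}{\OPT(p)}\leq\frac{\rho_{M}+dN/L}{\kappa}.
\]
Since $\kappa\rightarrow1$ as $M\rightarrow\infty$, it suffices to take first $M$
and then $L$ large.\hfill$\blacksquare$

\medskip

Let $\alpha(\mathbf{b})$ be the supremum of all $\alpha$ such that every drafter
of shape $\mathbf{b}$ with i.i.d.\ siblings, for any $V$, $q$ and $L\geq d$, has a
local lossless verifier with $\E|Z|\geq\alpha\,\OPT(p)$ for all $p$. Define
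$\alpha^{\mathrm{wor}}(\mathbf{b})$ similarly for sampling without replacement.

\begin{cor}
For every shape, $\alpha(\mathbf{b})=\rho(\mathbf{b})$, and race verification
attains this value. In particular, the best guarantee for $K$ independent paths
is $1-(1-1/K)^{K}$. If exactly $h$ of the $b_{j}$ exceed one, then
\[
\frac{1}{1+h}\leq\alpha^{\mathrm{wor}}(\mathbf{b})\leq\rho(\mathbf{b})
\leq\frac{4}{4+h}.
\]
\end{cor}

\noindent\textbf{Proof:} Each $F_{b}$ is nondecreasing and at most one, and
$F_{1}(1)=1$. Hence the factor in (\ref{ratio}) is at least $\rho(\mathbf{b})$ for
every string. Sum over strings, and apply Proposition \ref{prop-race} and Theorem
\ref{thm-limit}, to obtain the first claim. The bounds on $\alpha^{\mathrm{wor}}$
are (\ref{harmonic}) and Theorem \ref{thm-limit}. Finally, if $b\geq2$ and
$0<s\leq1$, then $F_{b}(s)\leq F_{2}(s)=s-s^{2}/4$, and so
$1/F_{b}(s)\geq1/s+1/4$. Iteration gives the last
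inequality.\hfill$\blacksquare$

\medskip

\noindent\textbf{Remark:} Long paths are needed only to make the first $d$ tokens
negligible. If the objective is the probability of accepting a full path, then
(\ref{local}) and Step 2 show that $\rho(\mathbf{b})$ is already sharp at
$L=d+1$. Note also that when $d=1$, Step 1 uses only that the first emitted token
has the target's law and that accepted strings have positive probability. For
independent paths, therefore, the bound $\gamma_{K}$ applies even to local
procedures that correct the distribution in later rounds.

\section{Concluding remarks on scope\label{section-conclude}}

We end with two consequences of (\ref{paths}). The first shows that race
verification can be much closer to $\OPT$ than its worst-case guarantee. The
second compares it with verifiers for trees outside our model.

\subsection{Many drafts}

Suppose that the rows of $p$ and $q$ do not depend on the prefix and have full
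support. Let $D>0$ be the Kullback--Leibler divergence
$\sum_{x}p(x)\log(p(x)/q(x))$, and let $\beta=\max_{x}\log(p(x)/q(x))$. Under the
target, $S_{j}=\log(p(Y^{j})/q(Y^{j}))$ is a random walk with drift $D$. For
$v\geq0$, let $\sigma(v)$ be the first $j$ with $S_{j}>v$. Wald's identity gives
$v\leq D\,\E\sigma(v)\leq v+\beta$.

Let $\xi_{1},\ldots,\xi_{K}$ be independent standard exponential variables,
independent of the walk. For $K$ independent paths, (\ref{paths}) states that
$\PP(|Z|\geq\ell)=\PP(\sigma(\max_{i}\xi_{i})>\ell)$. By (\ref{upper}), every
lossless verifier has $\PP(|Z|\geq\ell)\leq\PP(\sigma(\log K+\xi_{1})>\ell)$.
Summing over $\ell\geq0$, we find that race verification satisfies
\[
\frac{1+\frac{1}{2}+\cdots+\frac{1}{K}}{D}\leq
\lim_{L\rightarrow\infty}\left(1+\E|Z|\right)\leq
\sup_{L}\left(1+\OPT\right)\leq\frac{1+\log K+\beta}{D}.
\]
Thus the number of tokens per call grows like $(\log K)/D$, and its distance from
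the optimum is bounded in $K$. First-order rates with a divergence in the
denominator appear, in other settings, in Kobus and G\"{u}nd\"{u}z (2025) and in
an appendix of Pan (2026). For token-by-token rejection sampling, Pan obtains a
rate whose denominator is the cross-entropy, which exceeds $D$ by the entropy of
the target.

\subsection{Other draft trees}

The proof of Lemma \ref{lem-upper} uses the drafter only through a bound on
$\PP(a\in T)$. Consider any random tree of depth at most $L$ for which
$\PP(a\in T)\leq Kq(a)$ for all $a$. Examples are $K$ arbitrarily correlated
paths, each with law $q$, and any fixed shape with at most $K$ leaves in which
every child is drawn from the draft row of its parent. Every lossless verifier
for such a tree has $A'(c)\leq p(c)\min\{1,Km(c)\}$. Since
$F_{K}(s)\geq\gamma_{K}\min\{1,s\}$, race verification on $K$ independent paths
obtains at least the fraction $\gamma_{K}$ of the optimum for all of these trees,
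though it may use more nodes.

Three limits should be kept in mind. Theorem \ref{thm-main} assumes that the law
of a subtree is determined by the string at its root, and we do not determine the
best guarantee when sampled siblings receive subtrees of different shapes. For
siblings that are not i.i.d., our verifier needs no further target calls, but we
claim no bound on its running time. Finally, the guarantees concern one round and
the worst case over targets. They do not imply that race verification is better
than every other local verifier on every pair of models.

\appendix

\section{Appendix: Basic facts about selection from random menus}

Let $\Omega$ be finite. A capacity is a monotone function
$\nu:2^{\Omega}\rightarrow[0,1]$ with $\nu(\varnothing)=0$ and $\nu(\Omega)=1$. It
is convex if it is supermodular, and its core is the set of probability measures
$\lambda$ with $\lambda\geq\nu$. For nonempty $C\subset\Omega$, the capacity
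$\nu_{C}(B)=\mathbf{1}_{C\subset B}$ is convex, and its core consists of the
measures supported on $C$. Taking cores commutes with mixing convex capacities.
This yields the following result (Epstein and Patel 2024, Theorem 2.1, a finite
form of Strassen 1965, Theorem 4). If $Q$ is a distribution over nonempty subsets
of $\Omega$, and if the probability measure $\lambda$ satisfies
\begin{equation}
\lambda(B)\geq\sum_{C}Q(C)\nu_{C}(B)\quad\text{for all }B\subset\Omega,
\label{finite}
\end{equation}
then $\lambda=\sum_{C}Q(C)\lambda_{C}$ for some probability measures
$\lambda_{C}$ supported on $C$.

Because clocks are continuous, we need the following extension. It is a special
case of the theorem of Artstein (1983), and we derive it for completeness.

\begin{lem}
\label{lem-select}Let $\Omega$ be a compact metric space, and let
$\omega=(\omega_{0},\ldots,\omega_{b})$ be a random element of $\Omega^{b+1}$.
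Suppose that the probability measure $\lambda$ satisfies
\[
\lambda(B)\leq\PP(\omega_{i}\in B\text{ for some }i)
\]
for every Borel set $B$. Then there is a randomized function $I$ of $\omega$ such
that $\omega_{I}$ has law $\lambda$.
\end{lem}

\noindent\textbf{Proof:} Partition $\Omega$ into finitely many Borel cells of
diameter at most $1/k$. Let $Q$ be the law of the set of cells that contain some
$\omega_{i}$. Applied to complements of unions of cells, the hypothesis gives
(\ref{finite}) on the set of cells. Hence one of the occupied cells can be
selected in such a way that each cell is selected with its $\lambda$-probability.
Draw $\eta$ from $\lambda$ conditioned on the selected cell. Then $\eta$ has law
$\lambda$ and $\min_{i}\mathrm{dist}(\eta,\omega_{i})\leq1/k$.

By compactness, the joint laws of $(\omega,\eta)$ have a weak limit point as
$k\rightarrow\infty$. It has the same two marginals, and under it the continuous
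function $\min_{i}\mathrm{dist}(\eta,\omega_{i})$ has expectation zero. Draw
$\eta$ from the conditional law given $\omega$ under this limit, and let $I$ be
the first index with $\omega_{I}=\eta$.\hfill$\blacksquare$

\newpage

\begin{thebibliography}{99}

\bibitem{Artstein}Artstein Z. Distributions of random sets and random
selections. \textit{Israel J. Math.} (1983) 46, 313-324.

\bibitem{Chen2023}Chen C., Borgeaud S., Irving G., Lespiau J.-B., Sifre L. and
Jumper J. Accelerating large language model decoding with speculative sampling.
arXiv:2302.01318, 2023.

\bibitem{Chen2024}Chen Z., May A., Svirschevski R., Huang Y., Ryabinin M., Jia
Z. and Chen B. Sequoia: scalable and robust speculative decoding.
\textit{NeurIPS} 2024.

\bibitem{EpsteinPatel}Epstein L.G. and Patel K. Identifying heterogeneous
decision rules from choices when menus are unobserved. arXiv preprint, 2024.

\bibitem{Feige}Feige U. and Vondr\'{a}k J. The submodular welfare problem with
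demand queries. \textit{Theory of Computing} (2010) 6, 247-290.

\bibitem{Hu}Hu Z., Zheng T., Viswanathan V., Chen Z., Rossi R.A., Wu Y., Manocha
D. and Huang H. Towards optimal multi-draft speculative decoding. \textit{ICLR}
2025.

\bibitem{Khisti}Khisti A., Ebrahimi M.R., Dbouk H., Behboodi A., Memisevic R.
and Louizos C. Multi-draft speculative sampling: canonical decomposition and
theoretical limits. \textit{ICLR} 2025.

\bibitem{Kobus}Kobus S. and G\"{u}nd\"{u}z D. Speculative sampling via
exponential races. \textit{Findings of the ACL} 2025.

\bibitem{Leviathan}Leviathan Y., Kalman M. and Matias Y. Fast inference from
transformers via speculative decoding. \textit{ICML} 2023.

\bibitem{Li}Li C.T. and El Gamal A. Strong functional representation lemma and
applications to coding theorems. \textit{IEEE Trans. Inform. Theory} (2018) 64,
6967-6978.

\bibitem{Lin}Lin Y., Sheng J., Cai Q. and Zhou F. SpecTr-GBV: multi-draft block
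verification accelerating speculative decoding. arXiv:2604.25925, 2026.

\bibitem{Lyons}Lyons R. Random walks, capacity and percolation on trees.
\textit{Ann. Probab.} (1992) 20, 2043-2088.

\bibitem{Miao}Miao X. et al. SpecInfer: accelerating large language model
serving with tree-based speculative inference and verification. \textit{ASPLOS}
2024.

\bibitem{Pan}Pan T. The budget decides the drafter: cross-entropy rates for
speculative decoding. arXiv:2612.04869, 2026.

\bibitem{Strassen}Strassen V. The existence of probability measures with given
marginals. \textit{Ann. Math. Statist.} (1965) 36, 423-439.

\bibitem{Sun2025}Sun Z., Mendlovic U., Leviathan Y., Aharoni A., Ro J.H., Beirami
A. and Suresh A.T. Block verification accelerates speculative decoding.
\textit{ICLR} 2025.

\bibitem{Sun2023}Sun Z., Suresh A.T., Ro J.H., Beirami A., Jain H. and Yu F.
SpecTr: fast speculative decoding via optimal transport. \textit{NeurIPS} 2023.

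\bibitem{Thomas}Thomas R., Hidary D. and Pal A. Greedy multi-path block
verification for faster decoding in speculative sampling. arXiv:2602.16961, 2026.

\bibitem{Weng2025}Weng Y. et al. Traversal verification for speculative tree
decoding. arXiv:2505.12398, 2025.

\bibitem{Weng2026}Weng Y., Hu Q. and Yairi T. UniVer: a unified perspective for
multi-step and multi-draft speculative decoding. arXiv:2605.04543, 2026.

\end{thebibliography}
\end{document}
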